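\documentclass[twocolumn,pra]{revtex4-1}
\usepackage{amssymb,amsmath,bm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title{Complete linking invariants for the quench dynamics of multiband Chern insulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the momentum-time trajectory of the state in a quench of an $N$-band insulator in $d$ dimensions, starting from a pure or mixed state with arbitrary Chern numbers. The known linking invariant $(C_f-C_i)\bmod 2C_i$ is the case $N=d=2$. We give a complete invariant for all $N$ and $d$, and evaluate it for every $N$ and every initial state when $d\le4$. Nontrivial trajectories exist exactly when $d$ is at least twice the size of the largest group of bands that the initial occupations do not resolve. In two dimensions with all bands resolved, the invariant is $(C_f-C_i)\bmod g$, where $g$ is the greatest common divisor of the differences of the initial band Chern numbers. We express it as an integral over the evolving state alone. A flux quench $p/q\to p'/q$ of the Hofstadter model with odd $q$ carries a $\Z_q$ invariant that determines $p'$. For a half-filled four-band model in four dimensions with no first Chern numbers, the trajectory determines the change of the second Chern number modulo the least common multiple of $2$ and its initial value.
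\end{abstract}

\maketitle

\section{Introduction}

The Chern number of a state cannot change under unitary evolution, but the history of the state can carry a topology of its own. When a trivial two-band state in two dimensions (2D) is quenched, the Bloch vector defines a map from the momentum-time torus to the sphere. Its linking number equals the Chern number $C_f$ of the post-quench Hamiltonian~\cite{Wang2017}, as cold-atom experiments have confirmed~\cite{Tarnowski,Yi}. Chen, Wang, and Yu~\cite{CWY} allowed an initial Chern number $C_i\neq0$ and obtained
\begin{equation}
\nu=(C_f-C_i)\bmod 2C_i. \label{eq:CWY}
\end{equation}

Later work has mostly studied the evolution operator. Hu and Zhao~\cite{HuZhao} built a loop unitary with winding number $C_f-C_i$, and Wu, Yang, and Li~\cite{WuYangLi} extended it to any number of bands. The two-band state invariant has been related to such winding numbers in Ref.~\cite{WangXu}. In three dimensions, Hu, Yang, and Zhao~\cite{HuYangZhao} found a $\Z_2$ invariant for two-band Hopf insulators, treating the torus as a sphere and thus leaving out Chern numbers. Static multiband phases have been classified under a similar restriction~\cite{Lapierre,Lim}. Other multiband constructions need a reality condition or a Dirac form of the Hamiltonian~\cite{Unal,Ezawa}.

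A winding number of the operator is in general not an invariant of the state. One can multiply the evolution by a periodic unitary that commutes with the initial density matrix. This can change the winding number while leaving the state the same at all times. The works above therefore leave open what replaces Eq.~\eqref{eq:CWY} for more bands, for mixed states, or in higher dimensions with nonzero Chern numbers.

Here we answer this question for all $d\le4$, and in a range of cases in every higher dimension. Our first step is to lift the trajectory to the unitary group and divide by the transformations that fix the initial state. This idea is known. It was used for maps into the sphere by Auckly and Kapitanski~\cite{AK} and by Kirby, Melvin, and Teichner~\cite{KMT}, following Pontryagin's classification~\cite{Pontryagin}. Koshkin~\cite{Koshkin} used it for maps from three-manifolds into general homogeneous spaces, and Refs.~\cite{LarmoreThomas,Moller} contain related computations for mapping spaces. What we add is the evaluation of the quotient in terms of band invariants, the position of each quench in it, a sharp condition for it to be nontrivial, and a multiband integral formula valid for nonzero Chern numbers.

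Section~\ref{sec:main} states the results and applies them to four examples. The proofs are in Sec.~\ref{sec:calc}. Section~\ref{sec:exp} describes what an experiment would have to measure, and Sec.~\ref{sec:conc} concludes.

\section{Main results with examples}\label{sec:main}

\subsection{Quench dynamics for an $N$-band model}

We consider free fermions with $N$ bands on the Brillouin zone $T^d$, with no symmetry other than translations. All maps are taken to be smooth. Suppose that the eigenvalues of the initial single-particle density matrix $\rho_0(\kk)$ form $M\geq2$ groups, separated by gaps at every $\kk$. Group $a$ has a projector $P_a^i(\kk)$ of rank $r_a$, whose range is a vector bundle $E_a$. We write $r=\max_a r_a$.

An insulating ground state has $M=2$. In a thermal state, the groups are the isolated groups of bands of the pre-quench Hamiltonian. If every band is isolated, then all $r_a=1$, and we call the state \emph{fully resolved}.

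Unitary evolution conserves the eigenvalues, so the state is described by the list $P=(P_1,\dots,P_M)$. This is a point of the flag manifold
\begin{equation}
\mathcal F=U(N)/[U(r_1)\times\dots\times U(r_M)],
\end{equation}
on which a unitary acts by $V\cdot P=(VP_aV^\dagger)_a$.

Let $Q(\kk)$, of rank $m$, project on an isolated group of bands of the post-quench Hamiltonian. With flattened energies, the evolution and the trajectory are
\begin{equation}
U_Q=e^{-itQ(\kk)},\qquad P(\kk,t)=U_Q\cdot P^i(\kk). \label{eq:traj}
\end{equation}
Both have period $2\pi$ in $t$. For two bands this is the rescaled evolution of Ref.~\cite{CWY}. Replacing $Q$ by $1-Q$ reverses time, which changes only the sign of the invariant. Dispersive bands are treated in result (vi) below.

As in Ref.~\cite{CWY}, two quenches are \emph{equivalent} if their trajectories are homotopic as maps $T^d\times S^1\to\mathcal F$. The intermediate maps are arbitrary, and the slice $t=0$ may move. Equivalent quenches have homotopic initial states, and a deformation of the initial state deforms the whole trajectory. It is therefore enough to compare quenches with the same $P^i$.

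We normalize Chern numbers as $C=\frac1{2\pi}\int i\tr(P\,dP\wedge dP)$. We write $c_j$ for Chern classes and $\ch=\sum_j\ch_j$ for the Chern character. Reduction modulo $0$ means no reduction.

\subsection{Topological invariant in the quench dynamics}

A \emph{loop} is a map $V:T^d\times S^1\to U(N)$ with $V(\kk,0)=1$. The homotopy classes of loops form the fundamental group $\LL$ of the group of unitary functions on $T^d$. It is Abelian, and $[VV']=[V]+[V']$. Let $\Lambda_a\subset\LL$ consist of the classes of loops that act only within $E_a$, that is, as the identity on all other $E_b$.

\emph{(i) Completeness.} For all $d$, $N$, and $P^i$, two quenches are equivalent if and only if they have the same value of
\begin{equation}
\nu(Q)=[U_Q]\in\Gamma,\qquad \Gamma=\LL/(\Lambda_1+\dots+\Lambda_M). \label{eq:nu}
\end{equation}
The static trajectory has $\nu=0$.

\emph{(ii) Evaluation.} For $d\le2N-2$, the group $\LL$ is the lattice $H^{\rm even}(T^d;\Z)$ of elements $x=x_0+x_1+\cdots$, with $x_j$ of degree $2j$. In this lattice $[U_Q]=\ch(Q)$, and
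\begin{equation}
\Lambda_a=\begin{cases}
\Z\,\ch(E_a), & r_a=1,\\
\ker\chi_a, & 2r_a=d,\\
\LL, & 2r_a>d,
\end{cases} \label{eq:Lambda}
\end{equation}
where
\begin{equation}
\chi_a(x)=\sum_{j=0}^{r_a}(-1)^j j!\int_{T^d}x_j\,c_{r_a-j}(E_a). \label{eq:chi}
\end{equation}

For a fully resolved 2D state with band Chern numbers $C_1,\dots,C_N$, this gives $\Gamma=\Z_g$ and
\begin{equation}
\nu=(C_f-mC_1)\bmod g,\quad g=\gcd_{a,b}(C_a-C_b), \label{eq:2D}
\end{equation}
where $C_f$ is the Chern number of $Q$. All $C_a$ agree modulo $g$. Hence $mC_1$ may be replaced by the total Chern number $C_i$ of any $m$ initial bands. For $N=2$ we have $g=2|C_i|$, which is Eq.~\eqref{eq:CWY}. For $N\geq3$ every $g\geq0$ occurs, as the Chern numbers $(g,-g,0,\dots,0)$ show. Every value of $\nu$ occurs too, because $C_f$ is arbitrary.

In three dimensions with $N\geq3$, the same formula holds with the Chern vectors $\CC_a,\CC_f\in\Z^3$. It is then read modulo the lattice spanned by the differences $\CC_a-\CC_b$.

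\emph{(iii) Two bands in three and four dimensions.} These are the only cases with $d\le4$ that (ii) does not cover. Let $\nn^i$ and $\nn^f$ be the Bloch vectors of $P_1^i$ and $Q$. Let $\CC_i$ and $\CC_f$ list their Chern numbers on the coordinate planes.

For a set $I$ of momentum directions, let $T^I$ be the subtorus on which the other momenta vanish. The preimage in $T^I$ of a regular value of $\nn$ is framed by $\nn$ and by the coordinate axes. Its framed bordism class $\mu_I(\nn)$ lies in $\Z,\Z_2,\Z_2$ for $|I|=2,3,4$~\cite{PontryaginBook}.
\begin{itemize}
\item For $|I|=2$ it is the Chern number, up to a fixed sign.
\item For $|I|=3$ it is the sum of $1+w$ over the preimage curves. Here $w\in\pi_1(SO(3))=\Z_2$ is the class of the frame formed by the tangent and the two normals.
\item For $|I|=4$ it is the Arf invariant of the preimage surface.
\end{itemize}
The complete invariant is
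\begin{equation}
\nu=\Big(\CC_f-\CC_i\bmod 2\CC_i;\ \{\mu_I(\nn^f)-\mu_I(\nn^i)\}_{|I|\geq3}\Big). \label{eq:two}
\end{equation}
The first entry is taken modulo integer multiples of the single vector $2\CC_i$. For $d=3$ and vanishing Chern vectors, $\mu_I$ is the parity of the Hopf number, and we recover Ref.~\cite{HuYangZhao}. Table~\ref{tab} collects all cases with $d\le4$.

\begin{table}[t]
\caption{The group $\Gamma$ for all initial states with $d\le4$. Angle brackets denote the subgroup generated. In the last row $\Gamma$ is cyclic.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{cll}
$d$ & Initial state & $\Gamma$\\ \hline
any & $2r>d$ & $0$\\
2 & $r=1$ & $\Z_g$\\
3 & $N=2$ & $\Z^3/\langle2\CC_i\rangle\oplus\Z_2$\\
3 & $r=1$, $N\geq3$ & $\Z^3/\langle\CC_a-\CC_b\rangle$\\
4 & $N=2$ & $\Z^6/\langle2\CC_i\rangle\oplus\Z_2^5$\\
4 & $r=1$, $N\geq3$ & $\Z^8/\langle\ch(E_a)\rangle$\\
4 & $r=r_1=2$ & $\chi_1(\LL)/\sum_{a\neq1}\chi_1(\Lambda_a)$
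\end{tabular}
\end{ruledtabular}
\end{table}

\emph{(iv) Sharp threshold.} Fix $d$ and the ranks $r_a$. A quench with $\nu\neq0$ exists if and only if
\begin{equation}
d\geq2r. \label{eq:thr}
\end{equation}
In particular, for $N\geq3$ every 2D trajectory that starts from an insulating ground state is trivial, whatever the winding number of the operator. The $\Z_g$ invariant appears only when the occupations resolve all bands, as they do at nonzero temperature if the bands are isolated.

\emph{(v) Integral formula.} For a fully resolved 2D state, $\nu$ can be computed from the trajectory alone. On the momentum-time torus $T^3$, define the gauge-invariant forms
\begin{align}
F_a&=i\tr(P_a\,dP_a\wedge dP_a),\\
\Omega&=\sum_{a,b,c\ \rm distinct}\tr(P_a\,dP_b\,P_b\wedge dP_c\,P_c\wedge dP_a).
\end{align}
Let $F_a^i$ be the time-independent curvature of $P_a^i$. Let $\gamma_a=\oint i\langle v_a|dv_a\rangle$ be the Berry phase of $P_a=|v_a\rangle\langle v_a|$ around the time circle at $\kk=0$. Choose any real one-forms $\alpha_a$ on $T^3$ such that
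\begin{equation}
\begin{gathered}
d\alpha_a=F_a-F_a^i,\\
\oint\alpha_a\equiv\gamma_a \pmod{2\pi},\qquad \sum_a\oint\alpha_a=0,
\end{gathered}\label{eq:alpha}
\end{equation}
with the integrals taken around the same circle. Such forms exist, and modulo $g$,
\begin{equation}
\nu=\frac1{8\pi^2}\sum_a\int_{T^3}\alpha_a\wedge(F_a+F_a^i)+\frac1{24\pi^2}\int_{T^3}\Omega. \label{eq:int}
\end{equation}
No auxiliary patch of the Brillouin zone, as used in Ref.~\cite{CWY}, is needed. For $N=2$ the form $\Omega$ vanishes, and Eq.~\eqref{eq:int} is a relative Hopf invariant of the kind studied in Ref.~\cite{AK}. For vanishing Chern numbers it reduces to the Hopf number of the flag manifold~\cite{Lapierre,Kobayashi}.

\emph{(vi) Dispersive bands.} Let the post-quench Hamiltonian be $\sum_{b=1}^s\varepsilon_b(\kk)Q_b(\kk)$, with $s$ isolated levels. The real-time evolution need not be periodic. It is obtained by setting $\theta_b=\varepsilon_b(\kk)t$ in the periodic map
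\begin{equation}
\Phi(\kk,\theta_1,\dots,\theta_s)=\Big(\prod_be^{-i\theta_bQ_b}\Big)\cdot P^i. \label{eq:Phi}
\end{equation}
For $d\le2N-3$, the list $\nu(Q_1),\dots,\nu(Q_s)$ is a complete homotopy invariant of $\Phi$. This range contains all $d\le3$ with $N\geq3$. For $N=2$ there is only one relative phase, and (i) applies directly.

\subsection{Examples}

\emph{Flux quench in the Hofstadter model.} Take the nearest-neighbor square lattice with flux $p/q$, where $q\geq3$ is odd and $0<p<q$ is coprime to $q$. All $q$ bands are isolated~\cite{CEY}, so a thermal state is fully resolved. With a suitable orientation, the total Chern number $\sigma_j$ of the lowest $j$ bands obeys~\cite{TKNN}
\begin{equation}
p\,\sigma_j\equiv j\pmod q,\qquad|\sigma_j|<q/2.
\end{equation}
Let $\bar p\in\{1,\dots,q-1\}$ be the inverse of $p$ modulo $q$. Then $C_a=\sigma_a-\sigma_{a-1}$ is congruent to $\bar p$ and satisfies $|C_a|<q$, so it equals $\bar p$ or $\bar p-q$. Both values occur, since $\sum_aC_a=0$. Hence $g=q$.

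Now quench the flux to another reduced fraction $p'/q$ in the same Landau gauge, and let $Q$ project on the lowest $m$ bands. Equation~\eqref{eq:2D} gives
\begin{equation}
\nu=m(\bar p'-\bar p)\bmod q. \label{eq:Hof}
\end{equation}
For $m=1$ the invariant determines $p'$. The quench $1/3\to2/3$ changes the Chern numbers from $(1,-2,1)$ to $(-1,2,-1)$ and has $\nu=1\in\Z_3$. A two-band model cannot give an odd modulus.

\emph{Twisted stack of Chern insulators.} Let $\nn^i(k_x,k_y,k_z)$ be the unit vector along
\begin{equation}
(\sin k_x,\ \sin k_y,\ 1-\cos k_x-\cos k_y).
\end{equation}
Let $\nn^f$ be $\nn^i$ rotated about $\hat z$ by the angle $k_z$, as in a Hopf-Chern insulator~\cite{Kennedy}. For both fields the preimage of $-\hat z$ is the line $k_x=k_y=0$. The Chern vectors are therefore equal and nonzero, and Eq.~\eqref{eq:CWY} gives zero on every coordinate plane. The two framings of the line differ by one turn, however. By Eq.~\eqref{eq:two}, the quench is the nontrivial element of the last factor $\Z_2$.

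\emph{Four bands in four dimensions.} Take a ground state with $r_1=r_2=2$ and $c_1(E_1)=0$, and take $m=2$. Write $C_i^{(2)}$ and $C_f^{(2)}$ for the integrals of $\ch_2(E_1)$ and $\ch_2(Q)$. Here $\ch_2(E_1)=-c_2(E_1)=c_2(E_2)$. With $y=\int x_2\in\Z$, Eq.~\eqref{eq:chi} reads
\begin{equation}
\chi_1=2y-C_i^{(2)}x_0,\qquad\chi_2=2y+C_i^{(2)}x_0.
\end{equation}
On $\ker\chi_2$ we have $\chi_1=-2C_i^{(2)}x_0$, where $x_0$ is any integer for which $C_i^{(2)}x_0$ is even. Also $\chi_1(\ch Q)=2(C_f^{(2)}-C_i^{(2)})$. The complete invariant is therefore
\begin{equation}
\big(C_f^{(2)}-C_i^{(2)}\big)\bmod\operatorname{lcm}\big(2,C_i^{(2)}\big). \label{eq:4D}
\end{equation}
The modulus is twice the initial Chern number when that number is odd, but only the number itself when it is even. The lattice Dirac model~\cite{QHZ} has phases with $|C^{(2)}|=1$ and $3$. Quenches from these phases are classified modulo $2$ and $6$.

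\emph{One filled band in any even dimension.} Let $d=2r$ and $N=r+1$, with $r_1=m=1$. Write $l_i=c_1(E_1)$ and $l_f=c_1(Q)$. Then $c_j(E_2)=(-l_i)^j$ and $j!\ch_j(Q)=l_f^j$. Applying $(-1)^r\chi_2$ to $\ch(Q)$ and to $\ch(E_1)$ gives the complete invariant
\begin{equation}
\sum_{j=0}^r\int l_f^{\,j}\,l_i^{\,r-j}\quad\bmod\ (r+1)\int l_i^{\,r}. \label{eq:CP}
\end{equation}
For $r=1$ this is $(C_f+C_i)\bmod2C_i$, which agrees with Eq.~\eqref{eq:CWY}. For $r>1$ it contains mixed terms in $l_i$ and $l_f$. A modulus of the same form is known for maps between projective spaces~\cite{Moller}.

\section{Calculation of the topological invariant}\label{sec:calc}

\subsection{From trajectories to loops}

We prove (i) for arbitrary loops $V$ and $V'$. A loop that fixes $P^i$ is block diagonal, so it is a product of loops acting within the separate $E_a$. The classes of such loops therefore form the subgroup $\Lambda=\sum_a\Lambda_a$.

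If $[V]-[V']\in\Lambda$, then $V$ is homotopic to $V'G$ for a loop $G$ that fixes $P^i$. Thus $V\cdot P^i$ is homotopic to $V'\cdot P^i$.

Conversely, take a homotopy from $V\cdot P^i$ to $V'\cdot P^i$, and act on it with $V^{-1}$. This gives a family $R_\lambda(\kk,t)\in\mathcal F$ with $R_0=P^i$ and $R_1=V^{-1}V'\cdot P^i$. We lift it by Kato's transport~\cite{Kato},
\begin{equation}
\partial_\lambda W_\lambda=KW_\lambda,\quad K=\sum_a(\partial_\lambda R_{\lambda,a})R_{\lambda,a},\quad W_0=1.
\end{equation}
The generator is anti-Hermitian and obeys $[K,R_{\lambda,a}]=\partial_\lambda R_{\lambda,a}$. Hence $W_\lambda$ is unitary, periodic in $\kk$ and $t$, and $R_\lambda=W_\lambda\cdot P^i$.

It follows that $G=V'^{-1}VW_1$ fixes $P^i$. So does its value $G(\kk,0)=W_1(\kk,0)$, and so does the loop
\begin{equation}
G(\kk,t)G(\kk,0)^{-1}=V'^{-1}V\,W_1(\kk,t)W_1(\kk,0)^{-1}.
\end{equation}
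The loops $W_\lambda(\kk,t)W_\lambda(\kk,0)^{-1}$ contract the last two factors to the identity. Therefore $[V]-[V']\in\Lambda$, which proves (i).

We also record the case $r_a=1$, in any dimension. A loop within $E_a$ is then $e^{-i\phi(\kk,t)P_a^i}$, where $\phi$ is real and $\phi(\kk,0)=0$. By continuity $\phi(\kk,2\pi)=2\pi j$ with one integer $j$ for all $\kk$. Linear interpolation deforms $\phi$ to $jt$, so
\begin{equation}
\Lambda_a=\Z\,[U_{P_a^i}]\qquad(r_a=1). \label{eq:rank1}
\end{equation}

\subsection{Loops that the state does not detect}

We now prove (ii), using the standard facts (F1)--(F4) stated in Appendix~\ref{app:facts}. Let $d\le2N-2$.

A loop $V$ glues two copies of $T^d\times D^2\times\mathbb C^N$ into a bundle $\mathcal E_V$ on $T^d\times S^2$. Let $L_0$ be the line bundle on $S^2$ glued by $e^{-it}$, and put $\beta=[L_0]-1$. Then
\begin{equation}
[\mathcal E_V]=N+\kappa(V)\beta,\qquad\kappa(V)\in K^0(T^d).
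\end{equation}
By (F1) and (F2), $\kappa$ is an isomorphism from $\LL$ to $K^0(T^d)$. By (F3), we may identify a $K$-class with its Chern character.

Let $B$ be the range of $Q$. The loop $U_Q$ gives the bundle $(B\otimes L_0)\oplus B^\perp$, so $\kappa(U_Q)=[B]$. This proves $[U_Q]=\ch(Q)$. With Eq.~\eqref{eq:rank1}, it also proves the first line of Eq.~\eqref{eq:Lambda}.

For the other two lines, we claim that if $d\le2r_a$, then $x\in\Lambda_a$ exactly when
\begin{equation}
[E_a]+x\beta\ \text{ is the class of a bundle of rank } r_a. \label{eq:crit}
\end{equation}

A loop $G$ within $E_a$ glues two copies of $E_a$ into a bundle $\mathcal G$ of rank $r_a$. Since $\mathcal E_G=\mathcal G\oplus E_a^\perp$, we have $[\mathcal G]=[E_a]+\kappa(G)\beta$. Thus Eq.~\eqref{eq:crit} is necessary, and this part needs no bound on $r_a$.

Conversely, let $\mathcal G$ have rank $r_a$ and class $[E_a]+x\beta$. Over one point of $S^2$ it is stably isomorphic to $E_a$, and hence isomorphic to it by (F4). Over each hemisphere it is then the pullback of $E_a$. So $\mathcal G$ is glued by a family $G(\kk,t)$ of unitary automorphisms of $E_a$. Changing the identification on one hemisphere makes $G(\kk,0)=1$. This loop has $\kappa(G)=x$, which proves the claim.

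If $d<2r_a$, then $T^d\times S^2$ has dimension at most $2r_a+1$. By (F4), Eq.~\eqref{eq:crit} always holds, so $\Lambda_a=\LL$.

If $d=2r_a$, then by (F4) it holds exactly when $c_{r_a+1}([E_a]+x\beta)=0$. To compute this class, put $\tau=c_1(L_0)$, so that $\tau^2=0$. For a line bundle $L$ with first Chern class $l$,
\begin{equation}
c([L]\beta)=\frac{1+l+\tau}{1+l}=1+\tau\sum_j(-l)^j.
\end{equation}
Because $\tau^2=0$, the coefficient of $\tau$ is additive under sums. The splitting principle then gives, for every $x$,
\begin{equation}
c(x\beta)=1+\tau\sum_j(-1)^jj!\,x_j. \label{eq:cx}
\end{equation}
Multiplying by $c(E_a)$ and integrating over $T^d\times S^2$, oriented so that $\int\tau=1$, yields $\chi_a(x)$. Hence $\Lambda_a=\ker\chi_a$, and (ii) is proved.

To obtain Eq.~\eqref{eq:2D}, note that for $d=2,3$ a class is a pair $(m,\CC)$, and $\ch(E_a)=(1,\CC_a)$. The surjection $(m,\CC)\mapsto\CC-m\CC_1$ has kernel $\Lambda_1$ and sends $\ch(E_a)$ to $\CC_a-\CC_1$. The last two rows of Table~\ref{tab} follow directly from Eq.~\eqref{eq:Lambda}.

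\subsection{Threshold dimension}

Since $M\geq2$, we have $N\geq r+1$. Thus (ii) applies whenever $d\le2r$. If $d<2r$, the largest group has $\Lambda_a=\LL$, so $\Gamma=0$.

For $d=2r$, choose $P^i$ independent of $\kk$. If $x\in\Lambda_a$, then $r_a+x\beta$ is the class of a bundle of rank at most $r$. Its class $c_{r+1}$ vanishes, so Eq.~\eqref{eq:cx} gives $x_r=0$. Hence $\int\ch_r(Q)$ depends only on $\nu(Q)$.

Now compose a degree-one map $T^{2r}\to(\mathbb{CP}^1)^r$ with the map $(\mathbb{CP}^1)^r\to\mathbb{CP}^r$ that multiplies $r$ linear forms in two variables. The second map has degree $r!$. Since $\mathbb{CP}^r\subset\mathbb{CP}^{N-1}$, the composite is a rank-one projector $Q$. It has $\int\ch_r(Q)=\pm1$, so $\nu(Q)\neq0$.

For $d>2r$, use the same data, independent of the extra momenta. A homotopy to the static trajectory would restrict to one over $T^{2r}$, which is impossible. This proves (iv).

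\subsection{Two bands beyond the stable range}

Let $N=2$. The winding of the determinant splits $\LL=\Z e\oplus\LL_0$. Here $\LL_0$ consists of the classes of loops in $SU(2)=S^3$, and $e$ is the class of $e^{-it(1+\sigma_z)/2}$. For $Q=(1+\nn\cdot\bm\sigma)/2$ we have
\begin{equation}
[U_Q]=e+S(\nn),\qquad S(\nn)=\big[e^{-it\,\nn\cdot\bm\sigma/2}e^{it\sigma_z/2}\big].
\end{equation}
The product $U_QU_{1-Q}=e^{-it}$ has class $2e$, so $S(-\nn)=-S(\nn)$. By Eq.~\eqref{eq:rank1}, $\Lambda$ is generated by $e\pm S(\nn^i)$. In every dimension, therefore,
\begin{equation}
\Gamma=\LL_0/\langle2S(\nn^i)\rangle,\qquad\nu=S(\nn^f)-S(\nn^i). \label{eq:susp}
\end{equation}

A group-valued function on a circle is uniquely the product of its value at $0$ and a function equal to $1$ at $0$. Applying this to each momentum in turn gives Fox's decomposition~\cite{Fox},
\begin{equation}
\LL_0=\bigoplus_{J\subset\{1,\dots,d\}}\pi_{|J|+1}(S^3).
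\end{equation}
Summand $J$ is represented by loops that depend only on the momenta in $J$ and equal $1$ when one of them vanishes. It is zero for $|J|<2$.

For a loop $V$ in $SU(2)$, let $\tilde\mu_I[V]$ be the framed bordism class of the preimage in $T^I\times S^1$ of a regular value other than $1$. The sum of two loops can be represented by running them one after the other. Their preimages are then disjoint, so $\tilde\mu_I$ is a homomorphism.

On summand $J$, the map $\tilde\mu_I$ vanishes unless $J\subset I$. For $I=J$ it is the stabilization map from $\pi_{|J|+1}(S^3)$ to the stable stem of degree $|J|-2$. This is an isomorphism for $|J|=2,3,4$, the groups being $\Z,\Z_2,\Z_2$~\cite{PontryaginBook}. The system of maps $\tilde\mu_I$ is thus triangular with invertible diagonal. For $d=3,4$ it gives isomorphisms of $\LL_0$ with $\Z^3\oplus\Z_2$ and $\Z^6\oplus\Z_2^5$.

It remains to evaluate $\tilde\mu_I$ on $S(\nn)$. This class is represented by the path
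\begin{equation}
\cos(t/2)-i\sin(t/2)\,\nn\cdot\bm\sigma
\end{equation}
from $1$ to $-1$, followed by the diagonal path $-e^{it\sigma_z/2}$ back to $1$. Choose a regular value $\mathbf v\neq\pm\hat z$ of $\nn$ on $T^I$. The second path misses the point $-i\mathbf v\cdot\bm\sigma$. The first path meets it exactly where $t=\pi$ and $\nn=\mathbf v$, and the framing is that of $\nn^{-1}(\mathbf v)$ together with the time direction. Hence $\tilde\mu_I(S(\nn))=\mu_I(\nn)$, up to a fixed orientation sign.

The element $2S(\nn^i)$ has no $\Z_2$ components. Equation~\eqref{eq:susp} therefore becomes Eq.~\eqref{eq:two}, which proves (iii).

\subsection{Chern-Simons integral relative to the initial state}

For $d=2$, define the winding number
\begin{equation}
\mathcal W[V]=\frac1{24\pi^2}\int_{T^3}\tr(V^{-1}dV)^3,
\end{equation}
with orientation $dt\wedge dk_x\wedge dk_y$. It is additive under products of loops. Substituting $U_Q=1+(e^{-it}-1)Q$ gives
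\begin{equation}
\tr(U_Q^{-1}dU_Q)^3=6(1-\cos t)\,dt\wedge i\tr(Q\,dQ\wedge dQ),
\end{equation}
so $\mathcal W[U_Q]=C_f$, as in Refs.~\cite{HuZhao,WuYangLi}. The loop $V=U_Qe^{imtP_1^i}$ generates the same trajectory as $U_Q$. It has $\det V=1$ and $\mathcal W[V]=C_f-mC_1$, which represents $\nu$.

Consider the one-forms
\begin{equation}
\alpha_a=i\tr(P_a^iV^{-1}dV). \label{eq:alphaV}
\end{equation}
If $|u_a(\kk)\rangle$ is a local eigenvector of $P_a^i$, then $\alpha_a$ is the Berry connection of $V|u_a\rangle$ minus that of $|u_a\rangle$. This gives the first two conditions in Eq.~\eqref{eq:alpha}, and $\det V=1$ gives the third. Appendix~\ref{app:CS} shows that for this choice the right side of Eq.~\eqref{eq:int} equals $\mathcal W[V]$.

Any other solution of Eq.~\eqref{eq:alpha} differs from this one by closed forms,
\begin{equation}
\delta\alpha_a=j_a\,dt+\bm\zeta_a\cdot d\kk+df_a.
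\end{equation}
Here the $\bm\zeta_a$ are constant, the $f_a$ are periodic, and the $j_a$ are integers with $\sum_aj_a=0$. Since $F_a+F_a^i=2F_a^i+d\alpha_a$, Stokes' theorem shows that the integral changes by
\begin{equation}
\frac1{4\pi^2}\sum_aj_a\int dt\wedge F_a^i=\sum_aj_a(C_a-C_1).
\end{equation}
This is a multiple of $g$, which proves (v).

\subsection{Several independent phases}

Restricting $\Phi$ to the circle on which only $\theta_b$ varies gives the trajectory of $Q_b$. So each $\nu(Q_b)$ is an invariant of $\Phi$.

Conversely, suppose that $\nu(Q_b)=\nu(Q_b')$ for all $b$. Then $U_{Q_b}$ is homotopic to $U_{Q_b'}G_b$, where the loop $G_b$ fixes $P^i$. Hence $\Phi$ is homotopic to
\begin{equation}
U_{Q_1'}(\theta_1)G_1(\theta_1)\cdots U_{Q_s'}(\theta_s)G_s(\theta_s)\cdot P^i.
\end{equation}
Any two of these factors are defined on a torus of dimension at most $d+2\le2N-1$. By (F1) they commute up to homotopy. We can therefore move all the $G_b$ to the right, where they act trivially. What remains is the map $\Phi'$ built from the $Q_b'$. This proves (vi).

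\section{Experimental feasibility}\label{sec:exp}

The simplest new case is the $\Z_3$ invariant of the three-band Hofstadter model, a type of lattice that has been built with cold atoms~\cite{Aidelsburger}. A measurement needs momentum-resolved tomography of the $3\times3$ density matrix. The initial occupations must also be measurably different, which favors a temperature comparable to the band gaps. Alternatively, one can combine runs with one and with two filled bands. By (iv), each of these two trajectories is trivial by itself, although the pair can have $\nu\neq0$.

The bands need not be flattened in the laboratory. The real-time signal is
\begin{equation}
\rho(\kk,t)=\sum_{b,b'}e^{-i(\varepsilon_b-\varepsilon_{b'})t}\,Q_b\rho_0Q_{b'}.
\end{equation}
Where the nonzero frequencies $\varepsilon_b-\varepsilon_{b'}$ are distinct, the Fourier amplitudes and the time average determine $\Phi$. If such momenta are dense, continuity determines it everywhere. Equation~\eqref{eq:int}, applied to the circle of one phase $\theta_b$, then gives $\nu(Q_b)$. We have not estimated the resolution that this would require.

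\section{Conclusion}\label{sec:conc}

We have obtained a complete homotopy invariant for the trajectory of a quenched band insulator, and evaluated it for every number of bands and every initial state up to four dimensions. The two-band modulus $2C_i$ is replaced by $\gcd(C_a-C_b)$ for resolved bands in 2D, by a lattice of Chern vectors in three dimensions, and by the characteristic numbers \eqref{eq:chi} for unresolved pairs of bands in four dimensions. The threshold $d\geq2r$ is sharp in all dimensions.

For $d\geq5$, our evaluation covers the cases $d\le2N-2$ in which each $r_a$ is either $1$ or at least $d/2$. Otherwise Eq.~\eqref{eq:nu} is still a complete invariant, but we have not computed $\Gamma$ in general. Symmetry-protected trajectories are not treated here.

\appendix

\section{Facts about vector bundles}\label{app:facts}

The following results are standard~\cite{Atiyah,Husemoller,MS}. Here $Y$ is a finite cell complex, and all bundles are complex.

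(F1) If $\dim Y\le2N-1$, the inclusion of $U(N)$ in the stable unitary group induces a bijection on homotopy classes of maps from $Y$. These classes form the Abelian group $K^{-1}(Y)$ under pointwise multiplication. The same holds for classes relative to a subcomplex. In particular, it holds for loops when $d+1\le2N-1$.

(F2) Bott periodicity: every element of $K^0(Y\times S^2)$ is uniquely $x'+x\beta$ with $x,x'\in K^0(Y)$. The gluing map $V\mapsto\kappa(V)$ is a group isomorphism from the classes of loops in the stable unitary group onto $K^0(Y)$.

(F3) The Chern character maps $K^0(T^d)$ isomorphically onto $H^{\rm even}(T^d;\Z)$. This follows from the case of spheres and the K\"unneth formula.

(F4) If $\dim Y\le2n+1$, every $K$-class of rank $n$ is the class of a bundle of rank $n$. If $\dim Y\le2n$, this bundle is unique up to isomorphism. On a closed oriented manifold of dimension $2n+2$, a bundle of rank $n+1$ splits off a trivial line exactly when its Euler class $c_{n+1}$ vanishes. Consequently, on such a manifold a $K$-class of rank $n$ is the class of a bundle of rank $n$ exactly when $c_{n+1}=0$.

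\section{The winding number in terms of the state}\label{app:CS}

Let $u(\kk)$ be a local unitary matrix with columns $|u_a\rangle$, and let $v=Vu$ have columns $|v_a\rangle$. Put
\begin{equation}
\omega=v^{-1}dv,\qquad\xi=V^{-1}dV,\qquad\eta=du\,u^{-1}.
\end{equation}
Write $A_a=i\langle v_a|dv_a\rangle$ and $A_a^i=i\langle u_a|du_a\rangle$, so that Eq.~\eqref{eq:alphaV} reads $\alpha_a=A_a-A_a^i$.

We have $\omega=u^{-1}(\xi+\eta)u$, $d\xi=-\xi^2$, and $d\eta=\eta^2$. Also $\tr\eta^3=0$, because $u$ depends on only two variables. Hence
\begin{equation}
\tr\xi^3=\tr\omega^3+3\,d\tr(\xi\wedge\eta). \label{eq:PW}
\end{equation}

Expand $\tr\omega^3=\sum_{a,b,c}\omega_{ab}\wedge\omega_{bc}\wedge\omega_{ca}$. Terms with three equal indices vanish. Terms with distinct indices sum to $\Omega$, because $P_a\,dP_b\,P_b=\omega_{ab}|v_a\rangle\langle v_b|$ for $a\neq b$. For the rest, use $\omega_{aa}=-iA_a$ and $d\omega_{aa}=-\sum_b\omega_{ab}\wedge\omega_{ba}$. The result is
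\begin{equation}
\tr\omega^3=3\sum_aA_a\wedge F_a+\Omega.
\end{equation}

Separating diagonal and off-diagonal terms in the basis $|u_a\rangle$ gives
\begin{equation}
\tr(\xi\wedge\eta)=-\sum_a\alpha_a\wedge A_a^i+\Xi,
\end{equation}
where $\Xi=\sum_{a\neq b}\tr(P_a^i\,\xi\,P_b^i\wedge dP_a^i)$ is defined on all of $T^3$. Since $A_a^i\wedge F_a^i=0$,
\begin{equation}
A_a\wedge F_a-d(\alpha_a\wedge A_a^i)=\alpha_a\wedge(F_a+F_a^i).
\end{equation}
Inserting these relations in Eq.~\eqref{eq:PW}, we find
\begin{equation}
\tr\xi^3=3\sum_a\alpha_a\wedge(F_a+F_a^i)+\Omega+3\,d\Xi.
\end{equation}
Every term is globally defined, so $d\Xi$ integrates to zero. Dividing by $24\pi^2$ and integrating gives the right side of Eq.~\eqref{eq:int}.

\begin{thebibliography}{99}
\bibitem{Wang2017} C. Wang, P. Zhang, X. Chen, J. Yu, and H. Zhai, Phys. Rev. Lett. \textbf{118}, 185701 (2017).
\bibitem{Tarnowski} M. Tarnowski \emph{et al.}, Nat. Commun. \textbf{10}, 1728 (2019).
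\bibitem{Yi} C.-R. Yi \emph{et al.}, arXiv:1904.11656.
\bibitem{CWY} X. Chen, C. Wang, and J. Yu, \emph{Linking invariant for the quench dynamics of a two-dimensional two-band Chern insulator}, arXiv:1904.12552.
\bibitem{HuZhao} H. Hu and E. Zhao, Phys. Rev. Lett. \textbf{124}, 160402 (2020); arXiv:1911.02211.
\bibitem{WuYangLi} X. Wu, Z. Yang, and F. Li, \emph{Loop unitary and phase band topological invariant in generic multi-band Chern insulators}, arXiv:2406.09797.
\bibitem{WangXu} C.-Y. Wang, J.-P. Xu, C. Wang, and Y.-P. Yang, arXiv:2512.24822.
\bibitem{HuYangZhao} H. Hu, C. Yang, and E. Zhao, \emph{Quench dynamics of Hopf insulators}, arXiv:1912.03436.
\bibitem{Lapierre} B. Lapierre, T. Neupert, and L. Trifunovic, \emph{$N$-band Hopf insulator}, arXiv:2102.06210.
\bibitem{Lim} H. Lim, T. Bzdu\v{s}ek, and B.-J. Yang, arXiv:2612.30479.
\bibitem{Unal} F. N. \"Unal, A. Bouhon, and R.-J. Slager, Phys. Rev. Lett. \textbf{125}, 053601 (2020).
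\bibitem{Ezawa} M. Ezawa, Phys. Rev. B \textbf{98}, 205406 (2018).
\bibitem{AK} D. Auckly and L. Kapitanski, Commun. Math. Phys. \textbf{256}, 611 (2005).
\bibitem{KMT} R. Kirby, P. Melvin, and P. Teichner, Geom. Topol. Monogr. \textbf{18}, 161 (2012).
\bibitem{Pontryagin} L. S. Pontryagin, Mat. Sbornik \textbf{9}, 331 (1941).
\bibitem{Koshkin} S. Koshkin, \emph{Homotopy classification of maps into homogeneous spaces}, arXiv:0808.0024.
\bibitem{LarmoreThomas} L. L. Larmore and E. Thomas, Math. Scand. \textbf{47}, 232 (1980).
\bibitem{Moller} J. M. M{\o}ller, Proc. Amer. Math. Soc. \textbf{91}, 471 (1984).
\bibitem{PontryaginBook} L. S. Pontryagin, \emph{Smooth manifolds and their applications in homotopy theory}, Amer. Math. Soc. Transl. Ser. 2, \textbf{11}, 1 (1959).
\bibitem{Kobayashi} R. Kobayashi, Y. Lee, K. Shiozaki, and Y. Tanizaki, \emph{Topological terms of (2+1)d flag-manifold sigma models}, arXiv:2103.05035.
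\bibitem{CEY} M.-D. Choi, G. A. Elliott, and N. Yui, Invent. Math. \textbf{99}, 225 (1990).
\bibitem{TKNN} D. J. Thouless, M. Kohmoto, M. P. Nightingale, and M. den Nijs, Phys. Rev. Lett. \textbf{49}, 405 (1982).
\bibitem{Kennedy} R. Kennedy, Phys. Rev. B \textbf{94}, 035137 (2016).
\bibitem{QHZ} X.-L. Qi, T. L. Hughes, and S.-C. Zhang, Phys. Rev. B \textbf{78}, 195424 (2008).
\bibitem{Kato} T. Kato, J. Phys. Soc. Jpn. \textbf{5}, 435 (1950).
\bibitem{Fox} R. H. Fox, Ann. Math. \textbf{49}, 471 (1948).
\bibitem{Aidelsburger} M. Aidelsburger \emph{et al.}, Phys. Rev. Lett. \textbf{111}, 185301 (2013).
\bibitem{Atiyah} M. F. Atiyah, \emph{K-Theory} (Benjamin, New York, 1967).
\bibitem{Husemoller} D. Husemoller, \emph{Fibre Bundles}, 3rd ed. (Springer, New York, 1994).
\bibitem{MS} J. W. Milnor and J. D. Stasheff, \emph{Characteristic Classes} (Princeton University Press, Princeton, 1974).
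\end{thebibliography}

\end{document}
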